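\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,{\rm d}}

\title{The optimal range for the variance of rough numbers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky found an asymptotic formula for the variance of the number of integers free of primes up to $y$ in intervals $(x,x+H]$ with $x\le X$. He conjectured that the admissible range of $\log H$ can be doubled, which would be best possible. We prove this conjecture for $\exp((\log\log X)^{C})\le H\le X^{1/C}$, where $C$ depends on the $\varepsilon$ in its statement. We also show that it is false for $H=X^{A+o(1)}$, for every $A\in(2/3,1)$. The proof combines Brun's sieve, Watt's mean value theorem and a large value estimate for short Dirichlet polynomials.
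\end{abstract}

\section{Introduction}
\subsection{Primes and rough numbers in short intervals}
Goldston and Montgomery \cite{GoMo} proved, on the Riemann Hypothesis, that the expected asymptotic formula for the variance of primes in short intervals is equivalent to a strong form of the pair correlation conjecture. Gorodetsky \cite{Go} showed that unconditional results are possible if primes are replaced by rough numbers.

Let $q_y=\prod_{p\le y}p$, let $\alpha_y$ be the indicator of the integers coprime to $q_y$, and let $P_y=\prod_{p\le y}(1-1/p)$. For integers $y,H\le X$ put
\[
V(X,H,y)=\frac1X\int_0^X\Big(\sum_{x<n\le x+H}\alpha_y(n)-HP_y\Big)^2\dd x .
\]
By a formula of Hausman and Shapiro (see \cite[Lem.~1.5]{Go}), the variance over a full period is
\begin{equation}\label{eq:M}
M(H,y)=\prod_{2<p\le y}\Big(1-\frac2p\Big)\sum_{n\mid q_y/2}\Big\{\frac H{2n}\Big\}\Big(1-\Big\{\frac H{2n}\Big\}\Big)\prod_{p\mid n}\frac p{p-2}.
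\end{equation}
Fix $\varepsilon\in(0,1)$, write $a=\log\log H/\log y$, and consider the conditions
\begin{equation}\label{eq:cond}
y\ge(2+\varepsilon)\log H,\qquad (1+a)\frac{\log H}{\log\log H}\le(2-\varepsilon)\frac{\log X}{\log y}.
\end{equation}
Using the fundamental lemma of the sieve, Gorodetsky proved that $V(X,H,y)\sim M(H,y)$ when \eqref{eq:cond} holds with $1-\varepsilon$ in place of $2-\varepsilon$ \cite[Thm.~1.1]{Go}. From the oscillation theorem of Friedlander, Granville, Hildebrand and Maier \cite{FGHM} he deduced that $2+\varepsilon$ is not admissible \cite[\S1.6.2]{Go}. He conjectured that \eqref{eq:cond} is sufficient \cite[Conj.~2]{Go}. We know of no earlier improvement on his range.

\subsection{Main results}
\begin{thm}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ with the following property. If $y,H\le X$ tend to infinity subject to \eqref{eq:cond} and
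\begin{equation}\label{eq:Hrange}
\exp\big((\log\log X)^{C_\varepsilon}\big)\le H\le X^{1/C_\varepsilon},
\end{equation}
then $V(X,H,y)\sim M(H,y)$.
\end{thm}

The examples in \cite[\S1.6.2]{Go} include parameters satisfying \eqref{eq:Hrange}, so the constant $2$ is optimal here. A zero-free half-plane for $\zeta$ makes the upper exponent in \eqref{eq:Hrange} independent of $\varepsilon$. The hypothesis of the next theorem is part of the main result of the recent preprint \cite{OA}. It is used nowhere else in this paper.

\begin{thm}\label{thm:qrh}
Suppose that $\zeta(s)\ne0$ for $\Re s>7/8$. Then there is an absolute $c>0$ such that Theorem~\ref{thm:main} holds with $X^{c}$ in place of $X^{1/C_\varepsilon}$.
\end{thm}

Here are two special cases.
\begin{itemize}
\item For $H=\exp((\log X)^A)$ with $0<A<1$, the asymptotic formula holds whenever
\[(2+\varepsilon)\log H\le y\le\exp\big((2-\varepsilon)A(\log X)^{1-A}\log\log X\big).\]
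The upper bound is essentially the square of the previous one.
\item For $y=(\log X)^A$ with $A$ large, Theorem~\ref{thm:qrh} extends the range $H\le X^{1/(A+1)-\varepsilon}$ to $H\le X^{2/(A+1)-\varepsilon}$. Theorem~\ref{thm:main} gives the exponent $(2-o(1))/A$ as $A\to\infty$.
\end{itemize}

Some upper bound on $H$ is necessary, because the conjecture is false as stated.

\begin{thm}\label{thm:false}
Fix $a_0\in(0,1)$. For each large $y$ there is an integer $H$ such that, as $y\to\infty$, we have $a\to a_0$ and
\[
V(X,H,y)\ge M(H,y)\,H^{2-a_0-o(1)}/X\qquad\text{for all }X\ge H.
\]
Consequently, for each $A\in(2/3,1)$ there are $\varepsilon>0$ and parameters satisfying \eqref{eq:cond} and $H=X^{A+o(1)}$ for which $V(X,H,y)/M(H,y)\to\infty$.
\end{thm}

The choice $a_0=\sqrt3-1$ shows that, if $H$ is unrestricted, the constant in \eqref{eq:cond} cannot exceed $1+\sqrt3/2=1.866\ldots$.

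\subsection{Structure of paper}
Put $v=\log X/\log y$ and $Z=v^v$. For small $a$, the range in \cite{Go} is roughly $H\le Z$, and we must reach $H\le Z^2$.

In \S\ref{sec:sieve} we apply Brun's sieve. The terms of level below $X^{1/2}$ give $M(H,y)$. The others are converted to mean squares of Dirichlet polynomials, as was done for squarefree numbers in \cite{GMRR}.

In \S\ref{sec:large} we improve the mean value bound for the frequency of values $N^\sigma$ of a Dirichlet polynomial of short length $N$, for $\sigma\ge0.726$. The argument adapts the cubic trace and energy estimates of Guth and Maynard \cite{GM} to three different powers of the polynomial. For other recent work on cubic traces and short polynomials see \cite{Mixed}.

In \S\ref{sec:mean} we follow Matom\"aki and Radziwi{\l\l} \cite{MR} in splitting the frequencies according to the size of short sums over primes. Their method needs a prime factor smaller than $H$, which we do not have when $y$ is large. We shorten our polynomials by exchanging prime factors instead. Watt's theorem \cite{Watt} then handles intervals of length $Z^{5/8}$, and positivity transfers this information to the terms of higher level. (Sparsity of coefficients is exploited in a related way in \cite{Te,Jain}.) The resulting bound is $(H/Z^{5/8})^{2\sigma}$. It is smaller than $H$ up to $H=Z^2$ precisely when $\sigma<8/11=0.727\ldots$, which \S\ref{sec:large} allows.

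The three theorems are deduced in \S\ref{sec:final}.

\subsection{Discussion}
The conjecture remains open for $H$ below the range \eqref{eq:Hrange}, where there are too few prime factors to exchange, and for $X^c<H\le X^{2/3}$. The lower bound in Theorem~\ref{thm:false} comes from $x\le H$, so it says nothing about the variance over $[X,2X]$.

\subsection{Conventions}
Implied constants, the letter $C$ and rates of convergence may depend on all fixed parameters. The exception is that $O(\cdot)$ in an exponent of $X$, $T$ or $Z$ has an absolute constant. We write $e(x)=e^{2\pi ix}$, $|W|$ for measure or cardinality, $\langle f\rangle$ for the mean of a periodic function, and $\Psi(x,y)$ for the number of $y$-smooth integers up to $x$. The mean value theorem is the bound \cite[Thm.~9.1]{IK}
\[\int_{-T}^T\Big|\sum_{n\le N}c_nn^{-it}\Big|^2\dd t\ll(T+N)\sum_{n\le N}|c_n|^2.\]

\section{From the sieve to Dirichlet polynomials}\label{sec:sieve}
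\subsection{Setting}
Fix a small $\delta>0$, then $\kappa>0$ small in terms of $\delta$, and then $K$ large in terms of $\kappa$. In this section and in \S\ref{sec:mean} we assume
\begin{equation}\label{eq:standing}
(\log X)^K\le y\le X^{1/(\log\log X)^K}.
\end{equation}
Put
\[
v=\frac{\log X}{\log y},\qquad Z=v^v,\qquad z=y^{\kappa/20},\qquad j_1=\lfloor(1/2-\delta)v\rfloor .
\]
Then $Z\le X^{1/K}$ and $\log\log X\le v^{1/K}$. Both $\log X$ and $C^v$ are $Z^{o(1)}$, and $j!=Z^{j/v+o(1)}$ for $j\asymp v$. In these two sections $N=XZ^{O(1)}$ and $1\le h\le Z^2$.

Let $\omega_0(n)$ and $\omega(n)$ count the distinct primes dividing $n$ in $[2,z]$ and in $(z,y]$ respectively. Note that $\sum_{z<p\le y}1/p\ll1$, and that $\omega(n)\ll v$ for $n\le X^2$. Call a real function $\lambda$ \emph{admissible} if $|\lambda|\le1$ and $\lambda$ is supported on the divisors of $q_z$ up to $X^\kappa$. Set
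\[
f_{j,\lambda}(n)=(1*\lambda)(n)\binom{\omega(n)}j .
\]
For $j\asymp v$ we have
\begin{equation}\label{eq:means}
\langle f_{j,|\lambda|}\rangle,\ \langle f_{j,|\lambda|}^2\rangle\le\langle4^{\omega_0}\rangle\Big\langle2^\omega\binom\omega j\Big\rangle\le Z^{-j/v+o(1)}.
\end{equation}

\subsection{Brun's sieve}
For $f=1*c$ with $c$ real and finitely supported, let
\[
\Delta_f(x,h)=\sum_{x<n\le x+h}f(n)-h\langle f\rangle,\qquad \cV(f;N,h)=\frac1N\int_N^{2N}\Delta_f(x,h)^2\dd x,
\]
and let $\Var_h(f)$ be the mean of $\Delta_f(x,h)^2$ over a period. Thus $\Var_H(\alpha_y)=M(H,y)$.

\begin{lem}\label{lem:elem}
We have $\Var_h(f)\le h\langle(1*|c|)^2\rangle$. For any interval $J$,
\[
\int_J\Delta_f(x,h)^2\dd x=|J|\Var_h(f)+O\Big(h^2\Big(\sum_d|c(d)|\Big)^2\Big).
\]
In particular, if $|c|\le1$ and $c$ is supported on $[1,X^{1/2-\delta/2}]$, then $\cV(f;N,h)\ll h\langle(1*|c|)^2\rangle+Z^{-10}$.
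\end{lem}
\begin{proof}
Let $\psi_d(x)$ be the number of multiples of $d$ in $(x,x+h]$, minus $h/d$. Then $\Delta_f=\sum c(d)\psi_d$. With $g=(d_1,d_2)$, the Fourier series of $\psi_{d_1}$ and $\psi_{d_2}$ give
\[
0\le\langle\psi_{d_1}\psi_{d_2}\rangle=\frac{g^2}{d_1d_2}\Big\{\frac hg\Big\}\Big(1-\Big\{\frac hg\Big\}\Big)\le\frac h{[d_1,d_2]} .
\]
This proves the first claim. For each $l$, at most one $n$ modulo $[d_1,d_2]$ has $d_1\mid n$ and $d_2\mid n+l$. Hence the integral of $|\psi_{d_1}\psi_{d_2}|$ over the period $[d_1,d_2]$ is $O(h^2)$, which proves the second.
\end{proof}

\begin{proposition}\label{prop:sieve}
Let $H\le Z^2$ and let $k$ be an integer with $j_1\le k\le2v$. Then
\[
\big(\sqrt{V(X,H,y)}-\sqrt{M(H,y)}\big)^2\ll HZ^{-1/3}+Z^{o(1)}\Big(H^2Z^{-2k/v}+\sup\frac NX\cV(f_{j,\lambda};N,H)\Big),
\]
where the supremum is over $j_1\le j\le k$, admissible $\lambda$, and $XZ^{-3}\le N\le X$.
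\end{proposition}
\begin{proof}
Define a seminorm by $\|f\|^2=X^{-1}\int_{X/Z^3}^X\Delta_f(x,H)^2\dd x$. Trivially $V(X,H,y)=\|\alpha_y\|^2+O(H/Z)$.

Let $k_0=\lceil10v\rceil$. Let $\lambda$ be the restriction of $\mu$ to the divisors of $q_z$ with fewer than $k_0$ prime factors, and let $\lambda'$ be the indicator of those with exactly $k_0$. Both are admissible. The Bonferroni inequalities, applied to the primes up to $z$ and to those in $(z,y]$, give
\[
\alpha_y=\sum_{0\le j<k}(-1)^jf_{j,\lambda}+\rho,\qquad|\rho|\le g:=f_{0,\lambda'}+f_{k,|\lambda|}.
\]
It follows that $\|\rho\|\le\|g\|+2H\langle g\rangle$. The mean and the mean square of $f_{0,\lambda'}$ are
\[\ll(\log X)(C\log\log X)^{k_0}/k_0!\le Z^{-9}.\]
So the contribution of $\rho$ is acceptable by Lemma~\ref{lem:elem} and \eqref{eq:means}. So is that of the terms with $j\ge j_1$.

Let $\alpha^\sharp$ be the sum of the terms with $j<j_1$. By Lemma~\ref{lem:elem}, $\|\alpha^\sharp\|^2=(1-Z^{-3})\Var_H(\alpha^\sharp)+O(Z^{-10})$. Also $\alpha_y-\alpha^\sharp=1*c$, where $|c|\le1$ and $c$ is supported on divisors of $q_y$ with at least $j_1$ prime factors. Hence
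\[
\Var_H(\alpha_y-\alpha^\sharp)\le H\Big\langle4^{\omega_0+\omega}\binom{\omega_0+\omega}{j_1}\Big\rangle\ll H(\log X)^3\frac{(C\log\log X)^{j_1}}{j_1!}\le HZ^{-1/3}.
\]
Therefore $\|\alpha^\sharp\|=\sqrt{M(H,y)}+O(H^{1/2}Z^{-1/6})$.
\end{proof}

\subsection{Mean squares}
Fix $\eta\in(0,1/10]$. The choices of $\delta$, $\kappa$ and $K$ do not depend on $\eta$. Write
\[
\cT(T)=\{t:X^\eta\le|t|\le T\},\qquad I(G,T)=T^{-2}\int_{\cT(T)}|G(t)|^2\dd t .
\]
The two parts of the next lemma go back to Saffari and Vaughan \cite{SV} and to Gallagher \cite{Ga}.

\begin{lem}\label{lem:planch}
{\rm(a)} Let $\nu$ be a finite signed measure with compact support in $(0,\infty)$, and let $\hat\nu(t)=\int x^{-it}\dd\nu(x)$. Then
\[
\frac1N\int_N^{2N}|\nu((x,x+h])|^2\dd x\ll\int_\RR|\hat\nu(t)|^2\min\{h/N,1/|t|\}^2\dd t .
\]
{\rm(b)} Let $G(t)=\sum c_nn^{-it}$ be supported on $|\log(n/N)|\le10v$, with $|c_n|\le g(n)$ for a nonnegative finite divisor sum $g$. Then
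\[
I(G,N/h)\ll Z^{o(1)}\Big(h^2\langle g\rangle^2+\sup_{|\log(N'/N)|\le11v}\cV(g;N',h)\Big).
\]
\end{lem}
\begin{proof}
By Plancherel's theorem, for $u>0$,
\[
\int_0^\infty|\nu((x,x+ux])|^2\frac{{\rm d}x}x=\frac1{2\pi}\int_\RR|\hat\nu(t)|^2\Big|\frac{(1+u)^{it}-1}t\Big|^2\dd t .
\]
For (a), write $(x,x+h]=(x,x+l]\setminus(x+h,x+l]$, average over $l\in[2h,3h]$, and use the identity with $u\asymp h/N$. For (b), take $u=h/N$. The kernel is $\gg u^2$ for $|t|\le N/h$, and each relevant interval $(x,x+ux]$ is covered by $Z^{o(1)}$ intervals of length $h$.
\end{proof}

Fix an admissible $\lambda$; all estimates are uniform in it. Let $\cC(i,N)$ be the class of polynomials $\sum c_nn^{-it}$ such that
\[
|c_n|\le Z^\delta(1*|\lambda|)(n),\qquad c_n=0\ \text{ unless }\ |\log(n/N)|\le10v\ \text{ and }\ \omega(n)\ge i .
\]
Such coefficients are at most $Z^\delta f_{j,|\lambda|}(n)$ for every integer $0\le j\le i$. Let $G\in\cC(i,N)$ with $i\asymp v$. Since $\sum_{n\le x}4^{\omega_0(n)}\binom{\omega(n)}j\ll x(\log X)^3C^j/j!$, the mean value theorem gives
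\begin{equation}\label{eq:B1}
I(G,T)\ll(N/T)Z^{-i/v+O(\delta)}\qquad(T\ge N).
\end{equation}
Lemma~\ref{lem:planch}(b) with $g=f_{j_1,|\lambda|}$, Lemma~\ref{lem:elem} and \eqref{eq:means} give
\begin{equation}\label{eq:B2}
I(G,N/h)\ll Z^{O(\delta)}(hZ^{-1/2}+h^2Z^{-1})\qquad(i\ge j_1).
\end{equation}

Let $\ell(n)=\lfloor\log n\rfloor$. Fix a smooth $w\ge0$ supported in $[1/2,2]$ with $\sum_{Y\in2^\ZZ}w(x/Y)=1$ for $x>0$. For $j_1\le j\le2v$, a \emph{piece of order $j$ at scale $N$} is a product $F=EDS$, where
\[
E(t)=\sum_{\ell(b)=L_0}\lambda(b)b^{-it},\qquad D(t)=\sum_{\substack{z<p_1<\dots<p_j\le y\\ \ell(p_1)+\dots+\ell(p_j)=L}}(p_1\cdots p_j)^{-it},\qquad S(t)=\sum_mw(m/Y)m^{-it},
\]
$Y\in2^\ZZ$ and $|L_0+L+\log(Y/N)|\le3v$. There are $Z^{o(1)}$ choices of $(L_0,L,Y)$ with $ED\ne0$, and each piece lies in $\cC(j,N)$. Moreover,
\begin{equation}\label{eq:Ylarge}
Y\ge X^{1-j/v-2\kappa}.
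\end{equation}

\begin{lem}\label{lem:pieces}
For $j_1\le j\le2v$,
\[
\cV(f_{j,\lambda};N,h)\ll Z^{-j/v+O(\delta)}+Z^{o(1)}\max_F\Big(\sup_{1\le h'\le h}I(F,N/h')+R_F\Big),
\]
where $F$ runs over these pieces. Here $R_F=0$ if $Y\ge X^{2\eta}$, and $R_F=X^\eta(hY/N)^2\Psi(Ne^{6v}/Y,y)^2$ otherwise.
\end{lem}
\begin{proof}
Let $\nu_0$ be counting measure on the positive integers minus Lebesgue measure on $(0,\infty)$. Then
\[\Delta_{f_{j,\lambda}}(x,h)=\sum_{b,d}\lambda(b)\,\nu_0\Big(\Big(\frac x{bd},\frac{x+h}{bd}\Big]\Big),\]
with $d$ running over products of $j$ distinct primes in $(z,y]$. Insert the partition of unity and split according to $L_0$ and $L$. For $x\in[N,2N]$ we obtain a sum of terms $\nu((x,x+h])$, one for each piece, where
\[
\hat\nu=EDS^\circ,\qquad S^\circ(t)=S(t)-\int_0^\infty w(x/Y)x^{-it}\dd x .
\]
Apply Lemma~\ref{lem:planch}(a). The range $|t|\le X^\eta$ is negligible by Poisson summation if $Y\ge X^{2\eta}$, and otherwise contributes $O(R_F)$ trivially. For $|t|\ge X^\eta$ the integral in $S^\circ$ is negligible by integration by parts. We split this range dyadically, and use \eqref{eq:B1} for $|t|>N$.
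\end{proof}

\section{Large values of short Dirichlet polynomials}\label{sec:large}
The notation in this section is independent of \S\ref{sec:sieve}. For bounded $f$ of compact support put $\tilde f(x)=\int f(t)x^{-it}\dd t$, so that $\int_0^\infty|\tilde f(x)|^2\dd x/x=2\pi\|f\|_2^2$.

\begin{lem}[Heath-Brown]\label{lem:HB}
Let $W\subset[-T,T]$ be measurable, and let $0\le c_n\le T^{o(1)}$ be supported on $n\asymp L$, where $L\le T$. Then
\[
\int_W\int_W\Big|\sum_nc_nn^{-i(t-t')}\Big|^2\dd t\dd t'\le T^{o(1)}\big(|W|L^2+|W|^2L+|W|^{5/4}T^{1/2}L\big).
\]
\end{lem}
\begin{proof}
For sums over a $1$-separated set this is Heath-Brown's theorem \cite{HB}; see \cite[Thm.~1.6]{GM}. Our left-hand side equals $\sum c_nc_{n'}|\tilde1_W(n/n')|^2$. Write $\int_W=\int_0^1\sum_{t\in W\cap(u+\ZZ)}\dd u$. Then apply Minkowski's inequality, the discrete bound, and Jensen's inequality in $u$.
\end{proof}

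\begin{proposition}\label{prop:LV}
There is an absolute $\theta>0$ such that the following holds for each fixed $\beta>0$. Let $T^\beta\le N\le T^\theta$, let $0.726\le\sigma\le1$, and let $Q(t)=\sum_{N<n\le2N}c_nn^{-it}$ with $|c_n|\le1$. Then
\[
\big|\{t\in[-T,T]:|Q(t)|\ge N^\sigma\}\big|\le T^{2(1-\theta)(1-\sigma)+o(1)}.
\]
\end{proposition}
\begin{proof}
Put $s=2-2\sigma\le0.548$, and write $A\lessapprox B$ for $A\ll T^{O(\theta)}B$. If the claim fails, then for some fixed $\theta'\in(0,\theta)$ and arbitrarily large $T$ the set in question has a subset $W$ with $|W|=T^{(1-\theta)s+\theta'}$. Taking powers of $Q$, we find polynomials $D_i(t)=\sum_{N_i\le n\le CN_i}c_{i,n}(n/N_i)^{-it}$ with $|c_{i,n}|\le T^{o(1)}$ and $|D_i|\ge N_i^\sigma$ on $W$, where
\[
T^{1-2\theta}\le N_1\le T^{1-\theta},\qquad N_2=T^{9/11+O(\theta)},\qquad N_3=T^{2/3+O(\theta)}.
\]
Let $R=\tilde1_W$ and $r(u)=|W\cap(W+u)|$. Fix a smooth $\phi\ge1_{[1,C]}$ with compact support in $(0,\infty)$. For bounded $f$ supported in $[-T,T]$, Poisson summation and integration by parts give
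\begin{equation}\label{eq:poisson}
\frac1{N_i}\sum_n\phi\Big(\frac n{N_i}\Big)\Big|\tilde f\Big(\frac n{N_i}\Big)\Big|^2=\sum_{0<|m|\le T^{1+\theta}/N_i}\int\phi(x)|\tilde f(x)|^2e(-mN_ix)\dd x+O(\|f\|_2^2).
\end{equation}
The same holds with $\tilde f(1/x)$ in place of $\tilde f(x)$.

\emph{Step 1: the polynomial $D_1$.} Let $f_1=1_W\overline{D_1}/|D_1|$. Then $\sum_nc_{1,n}\tilde f_1(n/N_1)\ge|W|N_1^\sigma$. By Cauchy--Schwarz, the left-hand side of \eqref{eq:poisson} is at least $|W|^2N_1^{-s}T^{-o(1)}\ge|W|T^{\theta'/2}$. So some frequency $\Lambda=mN_1$, with $|\Lambda|=T^{1+O(\theta)}$, contributes $\gtrapprox|W|$ in absolute value. Its contribution is $\int_W\overline{f_1}\Phi$, where
\[
\Phi(t_0)=\int f_1(t)U(t_0-t)\dd t,\qquad U(u)=\int\phi(x)e(-\Lambda x)x^{iu}\dd x .
\]
Hence $\int_W|\Phi|^2\gtrapprox|W|$. The first and second derivative tests give $U(u)\ll|\Lambda|^{-1/2}$ for all real $u$.

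\emph{Step 2: the polynomial $D_2$.} Let $f_2=f_1N_2^\sigma/\overline{D_2}$ on $W$ and $f_2=0$ elsewhere, so that $|f_2|\le1_W$. Let $g_{t_0}(t)=f_2(t)U(t_0-t)$. Then
\[\Phi(t_0)=N_2^{-\sigma}\sum_n\overline{c_{2,n}}\,\tilde g_{t_0}(N_2/n),\qquad \|g_{t_0}\|_2^2\lessapprox|W|/T.\]
Apply Cauchy--Schwarz and \eqref{eq:poisson}, and integrate over $t_0\in W$. This gives
\begin{equation}\label{eq:step2}
|W|\lessapprox N_2^s\Big(\frac{|W|^2}T+\sum_{0<|m|\le T^{1+\theta}/N_2}|I_m|\Big),\qquad I_m=\int_W\int\phi(x)|\tilde g_{t_0}(1/x)|^2e(-mN_2x)\dd x\dd t_0 .
\end{equation}
The term $|W|^2/T$ can be dropped, as $N_2^s|W|/T=T^{20s/11-1+O(\theta)}$ and $20s/11<0.997$. A change of variables shows that
\[
\tilde g_{t_0}(1/x)=x^{1+it_0}\int\phi(x_1x)e(-\Lambda x_1x)x_1^{it_0}\tilde f_2(x_1)\dd x_1 .
\]
Insert this in $I_m$, integrate over $t_0$, and integrate by parts in $x$. We obtain
\[
I_m\ll T^{-10}+\iint_{\substack{x_1,x_2\asymp1\\|\Lambda(x_1-x_2)+mN_2|\le T^\theta}}|\tilde f_2(x_1)\tilde f_2(x_2)R(x_2/x_1)|\dd x_1\dd x_2 .
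\]
Sum this over $B\le|m|<2B$, with $B$ a power of $2$. By the AM--GM inequality and symmetry we may replace $|\tilde f_2(x_1)\tilde f_2(x_2)|$ by $|\tilde f_2(x_1)|^2$. Put $\xi=x_2/x_1$ and $\gamma(\xi)=N_2/|\Lambda(\xi-1)|$. On the domain of integration we have $|\xi-1|\lessapprox BN_2/T$, and $x_1=\rho|m|\gamma(\xi)$ with $|\rho-1|\le T^\theta/(BN_2)$. Thus the sum of the integrals is
\[
\lessapprox\frac1{BN_2}\sup_{\rho>0}\int_{\substack{\xi\asymp1\\|\xi-1|\lessapprox BN_2/T}}|R(\xi)|\sum_{B\le m<2B}|\tilde f_2(\rho m\gamma(\xi))|^2\dd\xi .
\]
Now use Cauchy--Schwarz, the relation $|{\rm d}\xi|=|\xi-1|\,|{\rm d}\gamma|/\gamma$, and Plancherel's theorem. Since $|\tilde f_2|^2$ is the transform of a function bounded in modulus by $r$, the last display is
\[
\lessapprox\Big(\frac{|W|BJ}{N_2T}\Big)^{1/2},\qquad\text{where}\quad J=\int r(u)^2|\zeta_B(u)|^2\dd u,\quad\zeta_B(u)=\frac1B\sum_{B\le m<2B}m^{-iu}.
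\]
So \eqref{eq:step2} implies that, for some $B\lessapprox T^{2/11}$,
\begin{equation}\label{eq:Jlower}
BJ\gtrapprox|W|TN_2^{1-2s}\gtrapprox T^{(20-7s)/11}\ge T^{1.469}.
\end{equation}

\emph{Step 3: the polynomial $D_3$.} Let $g=1_W*(r|\zeta_B|^2)\ge0$. Then $J=\int_Wg$ and $\tilde g=RG$, where $G$ is the transform of $r|\zeta_B|^2$:
\[G(x)=B^{-2}\sum_{B\le m,m'<2B}|R(xm/m')|^2\ge0.\]
Therefore
\[
J\le N_3^{s-2}\int g|D_3|^2\lessapprox N_3^{s-2}\sum_{N_3\le n,n'\le CN_3}|R(n/n')|\,G(n/n').
\]
We split according to $d=(n,n')$. For given $d$, the numbers $\log(n/n')$ are $\gg d^2/N_3^2$ apart. The large sieve inequality gives $\sum|\tilde f(n/n')|^2\ll(T+N_3^2/d^2)\|f\|_2^2$ for $f$ supported in $[-2T,2T]$. By Cauchy--Schwarz and $|\zeta_B|\le1$, the pairs with $d\le N_3^2/T$ contribute $\ll N_3^2(|W|J)^{1/2}$ to the sum.

For larger $d$ we use $|R|\le|W|$, write $n=dl$ and $n'=dl'$, and drop the condition $(l,l')=1$. By Lemma~\ref{lem:HB},
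\[
\sum_{l,l'}G(l/l')=\int_W\int_W\Big|\zeta_B(t-t')\sum_ll^{-i(t-t')}\Big|^2\dd t\dd t'\lessapprox\frac{|W|N_3^2}{d^2}+\big(|W|^2+|W|^{5/4}T^{1/2}\big)\frac{N_3}{Bd}.
\]
Summing over $N_3^2/T<d\le CN_3$, we conclude that
\begin{align*}
BJ&\lessapprox BN_3^{2s}|W|+BN_3^{s-2}T|W|^2+N_3^{s-1}\big(|W|^3+|W|^{9/4}T^{1/2}\big)\\
&\lessapprox T^{2/11+7s/3}+T^{8s/3-5/33}+T^{11s/3-2/3}+T^{35s/12-1/6}\ll T^{1.461}.
\end{align*}
This contradicts \eqref{eq:Jlower} if $\theta$ is small enough.
\end{proof}

\section{The mean square of a piece}\label{sec:mean}
We return to the setting of \S\ref{sec:sieve}. Let $F=EDS$ be a nonzero piece of order $j$ at scale $N$, and let $T=N/h$.

To separate the prime variables we use colour-coding \cite{AYZ}. Give the primes in $(z,y]$ independent uniform colours $\chi(p)\in\{1,\dots,j\}$. Let $D_\chi$ be the sum of $(p_1\cdots p_j)^{-it}$ over the tuples with $\chi(p_i)=i$ for all $i$ and $\sum\ell(p_i)=L$. Put $F_\chi=ED_\chi S$. Then
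\begin{equation}\label{eq:colour}
F=\frac{j^j}{j!}\,\EE F_\chi,\qquad\frac{j^j}{j!}\le e^j=Z^{o(1)}.
\end{equation}
For $1\le i\le j$ and integers $q\in[\ell(z),\ell(y)]$, let $P_{i,q}(t)$ be the sum of $p^{-it}$ over the primes of colour $i$ with $\ell(p)=q$. Define
\[
\cG_\chi(\sigma)=\{t\in\cT(T):|P_{i,q}(t)|\le e^{\sigma q}\text{ for all }i,q\}.
\]

\subsection{Frequencies where a prime sum is large}
Watt's theorem \cite{Watt} states that, for $|c_n|\le1$ and $1\le R\le U$,
\begin{equation}\label{eq:watt}
\int_{-U}^U|\zeta(\tfrac12+it)|^4\Big|\sum_{n\le R}c_nn^{-it}\Big|^2\dd t\le U^{1+o(1)}R\,(1+R^2U^{-1/2}).
\end{equation}

\begin{lem}\label{lem:large}
For every colouring $\chi$ we have
\[
\int_{\cT(T)\setminus(\cG_\chi(\sigma)\cup\cW_\chi)}|F_\chi(t)|^2\dd t\ll X^{2-\delta^2}\le T^2Z^{-10}
\]
in each of the following cases.
\begin{enumerate}
\item[{\rm(a)}] $\sigma\ge1/2+\delta$, $Y\ge X^{3/8+\delta}$ and $\cW_\chi=\varnothing$.
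\item[{\rm(b)}] $\sigma=0.7265$, and $\cW_\chi$ is a suitable set of measure at most $X^{\delta/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof $\lessapprox$ hides factors $X^{O(\kappa)}$. Split $\{1,\dots,j\}$ into $O(1/\kappa)$ groups of sizes between $\kappa v/2$ and $\kappa v$. For each group, fix the sum of its $\ell(p_i)$ and the dyadic range of the product of its $p_i$. This writes $D_\chi$ as a sum of $X^{o(1)}$ products of polynomials
\[Q(t)=\sum_{N_Q<n\le2N_Q}c_nn^{-it},\qquad|c_n|\le1,\]
whose lengths $N_Q$ have product $\lessapprox X/Y$. Let $\mathcal Q$ consist of all these factors, together with the dyadic parts of all $P_{i,q}^k/k!$, where $k=\lfloor\kappa v\rfloor$. Then $|\mathcal Q|=X^{o(1)}$ and $X^{\kappa^2/50}\le N_Q\le X^\kappa$.

If $|P_{i,q}(t)|>e^{\sigma q}$, some dyadic part $Q$ of $P_{i,q}^k/k!$ has $|Q(t)|\ge N_Q^\sigma/Z\ge N_Q^{\sigma-\kappa}$. So $\cT(T)\setminus\cG_\chi(\sigma)$ is a union of $X^{o(1)}$ sets $W$ of the following kind. There are $Q\in\mathcal Q$ and $\tau\in[\sigma-\kappa,1]$ such that, on $W$, we have $|Q|\ge N_Q^\tau$ and $|Q'|\le N_{Q'}^{\tau+\kappa}$ for all $Q'\in\mathcal Q$. For such a set,
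\begin{equation}\label{eq:CS}
\int_W|F_\chi|^2\lessapprox(X/Y)^{2\tau}|W|^{1/2}\Big(\int_W|S|^4\Big)^{1/2}.
\end{equation}
For $1\le R\ll X$, some power $A_R$ of $Q$ has length $RX^{O(\kappa)}$, has coefficients at most $X^{o(1)}$, and satisfies $|A_R|\gtrapprox R^\tau$ on $W$. The mean value theorem for $A_X$ gives $|W|\lessapprox X^{2-2\tau}$.

(a) For $t\in\cT(T)$, Mellin inversion gives
\[|S(t)|^4\ll Y^2\int_\RR|\zeta(\tfrac12+it+iu)|^4(1+|u|)^{-10}\dd u+X^{-10},\]
the pole of $\zeta$ being negligible because $|t|\ge X^\eta$. Apply \eqref{eq:watt} to $A_R$ with $R=X^{1/4}$, absorbing the shift $u$ in the coefficients. We get $\int_W|S|^4\lessapprox Y^2X^{5/4-\tau/2}$. Hence \eqref{eq:CS} is
\[\lessapprox X^2(X^{3/8}/Y)^{2\tau-1}\lessapprox X^{2-2\delta^2}.\]

(b) By (a) we may assume $Y\le X^{2/5}$. Let $\cW_\chi$ be the union of the sets $W$ with $\tau\ge1-\delta/5$. Its measure is $\lessapprox X^{2\delta/5}$. For the other sets, Proposition~\ref{prop:LV} gives $|W|\lessapprox X^{2(1-\theta)(1-\tau)}$. The mean value theorem for $S^2A_{X/Y^2}$ gives $\int_W|S|^4\lessapprox X^2(X/Y^2)^{-2\tau}$. Hence \eqref{eq:CS} is
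\[\lessapprox X^{1+\tau}|W|^{1/2}\lessapprox X^{2-\theta\delta/5},\]
which suffices when $\delta\le\theta/10$.
\end{proof}

\subsection{Frequencies where all prime sums are small}
We shall delete a few prime factors and replace them by a power of the largest of the sums $P_{i,q}$. To control the new length, we need the subset sums of the $\ell(p_i)$ to be well spread modulo $q$. We build them greedily, in the manner of Erd\H os and Heilbronn \cite{EH}.

\begin{lem}\label{lem:periods}
Let $1\le B\le v$. Let $U\subset\ZZ/q\ZZ$ be a nonempty union of arcs, each with at least $v$ elements, and suppose $|U|\le q/2$. Then at most $6q/B$ residues $l$ satisfy $|(U+l)\setminus U|\le|U|/B$.
\end{lem}
\begin{proof}
The function $|(U+l)\setminus U|$ is even and subadditive in $l$, and its average is at least $|U|/2$. The set $\mathcal B$ of residues in question contains $0$ and $\pm1$. So the Cayley graph generated by $\mathcal B$ is connected, and has a vertex at distance at least $B/2$ from $0$. Every third vertex of a shortest path to it gives one of at least $B/6$ disjoint translates of $\mathcal B$.
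\end{proof}

Put $\cE(h)=h^2Z^{-2}$ if $\log y>v$, and $\cE(h)=0$ otherwise.

\begin{lem}\label{lem:short}
Let $1\le h_0\le h$ and $1/2\le\sigma\le1$. Let $\Omega$ be the supremum of $I(G,T)$ over $G\in\cC(j-\delta v,Th_0)$. Then
\[
\Big(\EE\,I(F_\chi1_{\cG_\chi(\sigma)},T)^{1/2}\Big)^2\ll Z^{O(\delta)}\big((h/h_0)^{2\sigma}\Omega+hZ^{-1}+\cE(h)\big).
\]
\end{lem}
\begin{proof}
Split $\cG_\chi(\sigma)$ into $Z^{o(1)}$ classes according to a pair $(i_0,q)$ maximising $|P_{i_0,q}(t)|^{1/q}$. It suffices to treat one pair. Let $B=v^{1-\delta}$ and $r_0=\lceil4\log Z/\log z\rceil$.

\emph{Selecting indices.} Given a tuple $(p_1,\dots,p_j)$, we select the indices $1,\dots,r_0$. We then read the indices $r_0<i\le j_1$ in order, in two consecutive rounds. A round starts with $U=\{-\lceil v\rceil,\dots,0\}\subset\ZZ/q\ZZ$, and ends as soon as $|U|>q/2$. If
\[|(U+\ell(p_i))\setminus U|>|U|/B,\]
we select $i$ and replace $U$ by $U\cup(U+\ell(p_i))$. Otherwise we reject $i$. The tuple is \emph{good} if both rounds end, and \emph{bad} otherwise. If $\log y\le v$, both rounds end at once and every tuple is good.

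At most $r=r_0+4B\log q$ indices are selected. By \eqref{eq:standing},
\[r_0\le\frac{80v}{\kappa K}+1,\qquad B(\log\log y)^2=o(v).\]
So $r\le\delta\kappa v/80$. Since also $r_0\log\log y=o(\log Z)$, we have $(\log y)^r=Z^{o(1)}$.

\emph{Bad tuples.} Badness depends only on $p_1,\dots,p_{j_1}$ and $q$. Let $\mathcal D$ be the set of products $p_1\cdots p_{j_1}$ of bad tuples with $\chi(p_i)=i$, and let $\beta=\sum_{d\in\mathcal D}1/d$. We have $q\asymp\log y$, and $\sum_{\ell(p)=l}1/p\ll1/\log y$ for each relevant $l$. By Lemma~\ref{lem:periods}, the primes that would be rejected at any given step have reciprocal sum $O(1/B)$. A bad tuple has at least $j_1-r$ rejections. Summing over their positions, we get
\[
\EE\beta\le j^{-j_1}C^{j_1}B^{-(j_1-r)}\le Z^{-1+O(\delta)}.
\]
The bad part of $F_\chi$ has coefficients at most $2^{\omega(n)}g(n)\le Z^{o(1)}g(n)$, where $g=(1*|\lambda|)(1*1_{\mathcal D})$. As in \eqref{eq:means}, both $\langle g\rangle$ and $\langle g^2\rangle$ are at most $Z^{o(1)}\beta$. By Lemmas~\ref{lem:planch}(b) and \ref{lem:elem}, the value of $I(\cdot,T)^{1/2}$ on the bad part is
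\[\ll Z^{o(1)}\big(h\beta+(h\beta)^{1/2}+Z^{-5}\big).\]
Its expectation is acceptable.

\emph{Good tuples.} Fix the selected indices and their values $l_i=\ell(p_i)$. There are at most $2^j(\log y)^r=Z^{o(1)}$ possibilities. Once they are fixed, each rejection is a condition on a single prime. The sets $U_1$ and $U_2$ at the ends of the two rounds satisfy $U_1+U_2=\ZZ/q\ZZ$.

Let $\Delta=\lfloor\log(h/h_0)\rfloor$. It follows that there are a set $\mathcal I\supset\{1,\dots,r_0\}$ of selected indices and an integer $k$ with
\[
\Delta\le\sum_{i\in\mathcal I}l_i-kq\le\Delta+2\lceil v\rceil .
\]
We have $k\ge0$ because $\sum_{i\le r_0}l_i\ge3\log Z$, and $k\le40r/\kappa\le\delta v/2$. The corresponding part of $F_\chi$ factors as $ESD'\prod_{i\in\mathcal I}P_{i,l_i}$, where $D'$ is a sum over the remaining primes. On the class of $(i_0,q)$,
\[
\prod_{i\in\mathcal I}|P_{i,l_i}|\le|P_{i_0,q}|^{\sum_{\mathcal I}l_i/q}\le Z^{o(1)}(h/h_0)^\sigma|P_{i_0,q}|^k .
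\]
It remains to check that $ESD'P_{i_0,q}^k\in\cC(j-\delta v,Th_0)$. The choice of $k$ gives the condition on the size of $n$. The factor $D'$ forces $\omega(n)\ge j-r$. The $n$th coefficient is at most
\[2^{\omega(n)}\omega(n)^k(1*|\lambda|)(n)\le Z^{\delta/2+o(1)}(1*|\lambda|)(n).\qedhere\]
\end{proof}

\subsection{Combining the estimates}
\begin{proposition}\label{prop:mean}
Let $F$ be a piece of order $j\in[j_1,2v]$ at scale $N$, and suppose that $|F|\le X^{1-\delta}$ on $\cT(N)$. Then, for $1\le h\le Z^2$,
\[
I(F,N/h)\ll hZ^{-1/500}+Z^{O(\delta)}\cE(h).
\]
\end{proposition}
\begin{proof}
First let $j\le(5/8-2\delta)v$, so that $Y\ge X^{3/8+\delta}$ by \eqref{eq:Ylarge}. Use \eqref{eq:colour}, Lemma~\ref{lem:large}(a), and Lemma~\ref{lem:short} with $\sigma=1/2+\delta$ and $h_0=1$. By \eqref{eq:B1} we have $\Omega\ll Z^{-j/v+O(\delta)}$. Hence
\begin{equation}\label{eq:stage1}
I(F,N/h)\ll Z^{O(\delta)}\big(hZ^{-j/v}+\cE(h)\big).
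\end{equation}
This proves the claim for such $j$, without using the hypothesis on $|F|$.

Let $j_2=\lfloor(5/8-3\delta)v\rfloor$. By \eqref{eq:stage1} and Lemma~\ref{lem:pieces}, $\cV(f_{j_2,|\lambda|};N',Z^{5/8})\ll Z^{O(\delta)}$ for all $N'=XZ^{O(1)}$. So Lemma~\ref{lem:planch}(b) and \eqref{eq:means} give
\begin{equation}\label{eq:B3}
I(G,N'/Z^{5/8})\ll Z^{O(\delta)}\qquad\text{for all }G\in\cC(j_2,N').
\end{equation}

Now let $j>(5/8-2\delta)v$. If $h\le Z^{5/8}$, the claim follows from \eqref{eq:B2}. Otherwise take $\sigma=0.7265$ and $h_0=Z^{5/8}$. Write
\[F=F_1+F_2,\qquad F_2=\frac{j^j}{j!}\EE(F_\chi1_{\cW_\chi}),\]
with $\cW_\chi$ as in Lemma~\ref{lem:large}(b). That lemma, Lemma~\ref{lem:short} and \eqref{eq:B3} give
\[
I(F_1,T)\ll Z^{O(\delta)}\big((h/Z^{5/8})^{1.453}+hZ^{-1}+\cE(h)\big)\ll Z^{O(\delta)}\big(hZ^{-0.002125}+\cE(h)\big),
\]
since $h^{0.453}\le Z^{0.906}$. This is acceptable for small $\delta$. Trivially $\int|F_2|\ll X^{1+\kappa+\delta/2}$. Therefore
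\[
I(F,T)\le I(F,T)^{1/2}I(F_1,T)^{1/2}+T^{-2}X^{1-\delta}\int|F_2|=I(F,T)^{1/2}I(F_1,T)^{1/2}+O(Z^{-10}),
\]
and the claim follows.
\end{proof}

\section{Conclusion of proofs}\label{sec:final}
\subsection{A common reduction}\label{sec:common}
Assume \eqref{eq:cond} and $\exp((\log\log X)^{5K})\le H\le X^{1/(5K)}$. If $y<(\log X)^K$, then
\[(1+a)\frac{\log H}{\log\log H}\le\frac v2,\]
and \cite[Thm.~1.1]{Go} applies. Otherwise \eqref{eq:standing} holds, because $v\ge\log H/(2\log\log H)$, and we have $a\le1/K$.

In the latter case \eqref{eq:cond} gives $\log\log H\le(1+o(1))\log v$, and then $H^{1+a}\le Z^{2-\varepsilon+o(1)}$. By \cite[\S5.2]{Go}, $M(H,y)\gg P_yH^{1-a+o(1)}$. Hence
\[
H\le M(H,y)Z^{2/K+o(1)},\qquad H^2Z^{-2}\le M(H,y)Z^{-\varepsilon+o(1)}.
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\big(\sqrt{V(X,H,y)}-\sqrt{M(H,y)}\big)^2\ll Z^{o(1)}\big(HZ^{-1/500}+H^2Z^{-2+\varepsilon/2}\big).
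\end{equation}

We need one standard bound. For each $\beta>0$ there is $c_\beta>0$, independent of $\eta$, such that
\begin{equation}\label{eq:weyl}
S(t)\ll YX^{-c_\beta}\qquad(X^\beta\le Y\le X^2,\ X^\eta\le|t|\le X^2).
\end{equation}
This follows from Poisson summation for $|t|\le Y$, and from van der Corput's estimates \cite[Ch.~8]{IK} for $|t|>Y$.

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\delta$ small in terms of $\varepsilon$, and put $C_\varepsilon=5K$, $\eta=\varepsilon/10$ and $k=\lfloor(1-\varepsilon/4)v\rfloor$. By \eqref{eq:Ylarge}, each piece of order $j\le k$ has $Y\ge X^{\varepsilon/5}$. So $R_F=0$ in Lemma~\ref{lem:pieces}, and $|F|\le X^{1-\delta}$ on $\cT(N)$ by \eqref{eq:weyl}. Proposition~\ref{prop:mean} and Lemma~\ref{lem:pieces} give
\[
\cV(f_{j,\lambda};N,H)\ll HZ^{-1/500+o(1)}+H^2Z^{-2+O(\delta)}\qquad(j_1\le j\le k).
\]
Now \eqref{eq:goal} follows from Proposition~\ref{prop:sieve}.\qed

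\subsection{Proof of Theorem~\ref{thm:qrh}}
This time we take $\delta$, $\kappa$ and $K$ to be absolute constants, and put $c=1/(5K)$ and $k=\lfloor2v\rfloor$. By \S\ref{sec:common} we may assume \eqref{eq:standing}, and by Theorem~\ref{thm:main} we may assume $H\ge X^{1/C_\varepsilon}$. Then \eqref{eq:cond} gives $\log y\ll\log\log X$. In particular $\cE(h)=0$, $Z=X^{a+o(1)}$ and $a\gg_\varepsilon1$.

We check that every piece satisfies $|F|\le X^{1-\delta}$ on $\cT(N)$. If $Y\ge X^{1/2}$, this follows from \eqref{eq:weyl}. Otherwise $e^L\ge X^{1/3}$. The zero-free half-plane implies $(\zeta'/\zeta)(s)\ll\log|\Im s|$ for $\Re s\ge0.878$ and $|\Im s|\ge2$. Perron's formula and partial summation then give
\[
\sum_{p\le x}p^{-it}\ll x^{0.88}(\log X)^2\qquad(x\le y,\ t\in\cT(N)).
\]
The pole is not encountered, as $y=o(X^\eta)$. We have $z\ge(\log X)^{100}$. Taking logarithms and grouping the primes by $\ell(p)$, we find that
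\[
\prod_{z<p\le y}\big(1+\xi_1\xi_2^{\ell(p)}p^{-it}\big)\ll1\qquad(|\xi_1|=1,\ |\xi_2|=e^{-0.9}).
\]
The coefficient of $\xi_1^j\xi_2^L$ is $D(t)$. So $D(t)\ll e^{0.9L}$ by Cauchy's inequality, and $F(t)\ll X^{39/40}$. Proposition~\ref{prop:mean} therefore applies to every piece.

It remains to bound $R_F$. As $y^a=\log H$, Rankin's bound gives
\[\Psi(x,y)\le x^{1-a}\prod_{p\le y}(1-p^{a-1})^{-1}=x^{1-a}X^{o(1)}.\]
For $N\le X$ and $h=H$ it follows that
\[
\frac NXR_F\le H^2N^{1-2a}X^{-1+5\eta+o(1)}\le H^2Z^{-2}X^{6\eta}.
\]
Choose $\eta$ so small in terms of $\varepsilon$ that $X^{6\eta}\le Z^{\varepsilon/2}$. Then Lemma~\ref{lem:pieces} and Proposition~\ref{prop:sieve} give \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:false}}
We use a Mellin transform argument of the kind familiar from oscillation theorems for sifting functions \cite{FGHM,GS}. Let $\sigma=1-a_0$, fix a small $\delta>0$, and put
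\[
A_y(x)=\sum_{n\le x}\alpha_y(n)-xP_y=-\sum_{d\mid q_y}\mu(d)\Big\{\frac xd\Big\},\qquad G(h)=\frac1h\int_0^h\big(A_y(x+h)-A_y(x)\big)\dd x .
\]
For $0<\Re s<1$ we have $\int_0^\infty\{x\}x^{-s-1}\dd x=-\zeta(s)/s$, and so
\begin{equation}\label{eq:mellin}
\int_0^\infty G(h)h^{-s-1}\dd h=\frac{(2^{s+1}-2)\zeta(s)}{s(s+1)}\prod_{p\le y}(1-p^{-s}).
\end{equation}
Take $s=\sigma+i\pi/\log y$. The first factor has modulus $\asymp1$. Moreover,
\[
\log\Big|\prod_{p\le y}(1-p^{-s})\Big|=-\sum_{p\le y}p^{-\sigma}\cos\Big(\frac{\pi\log p}{\log y}\Big)+O\Big(\sum_{p\le y}p^{-2\sigma}\Big)\gg\frac{y^{a_0}}{\log y},
\]
since the cosine is at most $-1/2$ for $p>y^{2/3}$.

As $|G(h)|\le3h$, the range $\log h\le y^{a_0-\delta}$ contributes $O(\exp(y^{a_0-\delta}))$ to \eqref{eq:mellin}. From $\{x\}\le x^{\sigma-\delta}$ we get $G(h)\ll h^{\sigma-\delta}\exp(y^{a_0+\delta})$, so the range $\log h\ge y^{a_0+2\delta}$ contributes $O(1)$. Hence there is $h$ with
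\[y^{a_0-\delta}\le\log h\le y^{a_0+2\delta},\qquad|G(h)|\ge h^\sigma.\]
Let $H=\lceil h\rceil$, so that $G(H)=G(h)+O(1)$. By Cauchy--Schwarz, for every $X\ge H$,
\[
X\,V(X,H,y)\ge H\,G(H)^2\gg H^{1+2\sigma}.
\]
On the other hand, the bound $\{x\}\le x^{\sigma+2\delta}$ in \eqref{eq:M} gives
\[
M(H,y)\le H^{\sigma+2\delta}\prod_{p\le y}(1+3p^{-\sigma-2\delta})\ll H^{\sigma+2\delta}\exp(y^{a_0-2\delta})\ll H^{\sigma+3\delta}.
\]
Letting $\delta\to0$ slowly proves the first assertion.

For $2/3<A<1$ we have $A/(2-A)<2-1/A$. Choose $a_0$ strictly between these numbers, and let $X=\lceil H^{1/A}\rceil$. Then $(1+a_0)A/a_0<2$ and $a_0<1$, so \eqref{eq:cond} holds for some $\varepsilon>0$ and all large $y$. Also $2-a_0>1/A$, so $V(X,H,y)/M(H,y)\to\infty$.\qed

\end{document}
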